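\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\bX}{{\bf X}}
\newcommand{\bC}{{\bf C}}
\newcommand{\oz}{\overline{z}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\thispagestyle{empty}

\centerline{\Large\bf Hypercellular and mediangle graphs: from local to global}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} We prove that hypercellular graphs are exactly the 1-skeleta of simply connected complexes of even polygons in which any three polygons forming a corner lie in a prism, and that all hypercellular complexes are CAT(0). This confirms a conjecture of Chepoi, Knauer, and Marc and removes both metric hypotheses from their characterization of these graphs. The result follows from a characterization of all bipartite mediangle graphs by simple connectivity and a condition on corners, which we show cannot be replaced by any condition on balls of bounded radius. We also extend the amalgamation theorem for hypercellular graphs from products of edges and cycles to arbitrary simplicial oriented matroids. Finally, we answer two further questions of the same authors: every finite hypercellular graph is realized by a hyperplane arrangement in a convex cone, and there is a hypercellular graph on 13 vertices which is not a retract of a product of bipartite cellular graphs.}

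\section{Introduction}\label{sec:intro}

Median graphs can be recognized without measuring any distance: they are the 1-skeleta of simply connected square complexes in which any three squares forming a corner lie in a 3-cube~\cite{Ch}. In this paper we prove theorems of this kind for two larger classes of \emph{partial cubes}, that is, of isometric subgraphs of hypercubes.

The first class was introduced by Chepoi, Knauer, and Marc~\cite{CKM}. A partial cube is \emph{hypercellular} if none of its convex subgraphs can be turned into the 3-cube minus a vertex by contracting coordinates. Median graphs and the bipartite cellular graphs of~\cite{BaCh} are hypercellular. Call a finite Cartesian product of edges and even cycles a \emph{hyperprism}, and use the same word for the corresponding product of unit segments and regular polygons with unit sides. The main theorem of~\cite{CKM} states that the following conditions are equivalent for a partial cube $G$:
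\begin{itemize}
\item[(H1)] $G$ is hypercellular;
\item[(H2)] the convex hyperprisms of $G$ are gated, and if three convex cycles meet in a vertex and pairwise in three different edges, then their convex hull is a hyperprism;
\item[(H3)] the convex hyperprisms of $G$ are gated, and if three of them of dimension $k+2$ meet in dimension $k$ and pairwise in three different hyperprisms of dimension $k+1$, then their convex hull is a hyperprism;
\item[(H4)] all finite convex subgraphs of $G$ arise from hyperprisms by gated amalgams.
\end{itemize}
The convex hyperprisms of such a graph form a polyhedral complex $\bX(G)$. Its 2-skeleton is the complex $\bC(G)$ obtained by attaching a disk to each convex cycle, and it is simply connected~\cite{CKM}.

Conditions (H2) and (H3) rest on two global assumptions: $G$ is a partial cube, and its convex hyperprisms are gated. It was conjectured in~\cite[Conjecture 1]{CKM} that both can be traded for simple connectivity. To state this, define a \emph{polygonal complex} as a connected simple graph together with a set of even cycles, called \emph{polygons} and filled by disks, no two of which share a path of length 2. Two edges at a common vertex \emph{span} the polygon containing them, if there is one. A \emph{corner} consists of three edges at a vertex which pairwise span polygons. The \emph{3CC-condition} asks that every corner lie in a subcomplex isomorphic to the boundary of a prism over an even polygon. A \emph{hyperprism complex} is a polyhedral complex of hyperprisms in which any two are disjoint or meet in a common face. It satisfies the \emph{3C-condition} if any three of its hyperprisms that intersect as in (H3) are faces of a common hyperprism. Our first result is the conjecture in full. No finiteness assumption is made.

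\begin{mtheorem}\label{thm:hyper}
For a graph $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ is hypercellular;
\item[(ii)] $G$ is the 1-skeleton of a simply connected hyperprism complex satisfying the 3C-condition;
\item[(iii)] $G$ is the 1-skeleton of a simply connected polygonal complex satisfying the 3CC-condition.
\end{itemize}
The complexes in {\rm (ii)} and {\rm (iii)} are necessarily $\bX(G)$ and $\bC(G)$. Moreover, $\bX(G)$ is a CAT(0) space.
\end{mtheorem}

When there are finitely many shapes, a complex as in (ii) is CAT(0) by Moussong's lemma~\cite{Mo}, and the theory of walls of Haglund and Paulin~\cite{HaPa} applies to it; see also~\cite{KT}. The main points of Theorem~\ref{thm:hyper} are therefore the implication (iii)$\Rightarrow$(i), where no cells of higher dimension are given, and the absence of finiteness assumptions.

We obtain this implication from a theorem on a second class, the \emph{bipartite mediangle graphs} of Genevois~\cite{Ge} (see Section~\ref{sec:prel}). It contains all hypercellular graphs and all Cayley graphs of Coxeter systems. We call an antipodal bipartite mediangle graph a \emph{cell}. Chepoi, Genevois, and Knauer~\cite[Theorem 3]{CGK} proved that the cells are exactly the tope graphs of simplicial oriented matroids; hyperprisms are special cells. A cell is a regular graph, and its degree is its \emph{rank}. A \emph{cell of a polygonal complex} $\bX$ is a subgraph $Z$ which is a cell and whose convex cycles are polygons of $\bX$.

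The hexagonal tiling shows that a corner of a mediangle graph need not lie in a cell. The corners that must do so can be described as follows. A \emph{flip} of a walk replaces one half of a polygon by the other half. A walk is \emph{taut} if no walk obtained from it by flips, itself included, has a backtrack. Consider a corner $a,b,c$ at a vertex $y$, with $a=yz$. Let $P$ and $Q$ be the polygons spanned by $a,b$ and by $a,c$. Let $p$ be the path of $P$ that starts at $y$ with $b$ and ends at the vertex opposite to $z$, and define $q$ in $Q$ in the same way. The corner is \emph{convergent} if, for some choice of $a$ among its three edges, $p$ and $q$ extend to flip-equivalent taut walks.

\begin{mtheorem}\label{thm:med}
Let $\bX$ be a polygonal complex with 1-skeleton $G$. Then $G$ is bipartite mediangle and $\bX=\bC(G)$ if and only if $\bX$ is simply connected and every convergent corner lies in a cell of $\bX$ of rank $3$.
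\end{mtheorem}

The closest earlier result is~\cite[Proposition 3.25]{Ge}, by which simple, even, simply connected C(4)--T(4) complexes have mediangle 1-skeleta. Our condition is modelled on Dehornoy's cube condition for subword reversing~\cite{De}. The proof builds the universal cover level by level, a method used for other classes of graphs in~\cite{BCCGO,CCHO}. Convergence cannot be tested in a ball of bounded radius, and this is unavoidable: in contrast with hypercellular graphs, mediangle graphs have no strictly local characterization.

\begin{mtheorem}\label{thm:nonlocal}
There is a bipartite mediangle graph $\Gamma_\infty$ with the following property. For every $r$ there is a finite planar graph $\Gamma$ of maximum degree $3$ such that $\bC(\Gamma)$ is simply connected, each ball of radius $r$ of $\Gamma$ is isomorphic to a ball of radius $r$ of $\Gamma_\infty$, and $\Gamma$ is not mediangle.
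\end{mtheorem}

Next we extend the amalgamation part of the theorem of~\cite{CKM} to all cells. A polygonal complex is \emph{flag} if every finite set of edges at a vertex that pairwise span polygons lies in a cell of the complex.

\begin{mtheorem}\label{thm:amalgam}
A finite graph is the 1-skeleton of a simply connected flag polygonal complex if and only if it can be obtained by successive gated amalgams from tope graphs of simplicial oriented matroids.
\end{mtheorem}

Finite hypercellular graphs are tope graphs of complexes of oriented matroids (COMs~\cite{BCK}) with realizable cells~\cite{CKM}. Such COMs need not be realizable in general, as Knauer and Marc showed~\cite{KM2}. They also proved that hypercellular graphs, like realizable COMs, have corner peelings. We solve~\cite[Problem 2]{CKM} in the affirmative.

\begin{mtheorem}\label{thm:real}
Every finite hypercellular graph is the graph of regions of a central real hyperplane arrangement inside an open polyhedral cone. In particular, it is a convex subgraph of the tope graph of a realizable oriented matroid.
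\end{mtheorem}

Finally, \cite[Conjecture 2]{CKM} proposes that hypercellular graphs are the weak retracts of Cartesian products of bipartite cellular graphs. This fails, and no other family of factors of bounded dimension can do the job.

\begin{mtheorem}\label{thm:retract}
Let $G_d$ be the hypercellular graph consisting of a $6$-cycle and a $d$-cube sharing one vertex. If $G_d$ is a weak retract of a Cartesian product of graphs, then it is an isometric subgraph of one of the factors. In particular, $G_3$ is not a weak retract of a Cartesian product of bipartite cellular graphs.
\end{mtheorem}

\subsection*{Structure of the paper:} Section~\ref{sec:prel} collects the tools on gates, mediangle graphs, and cells. Theorems~\ref{thm:med} and~\ref{thm:nonlocal} are proved in Section~\ref{sec:local}, and Theorem~\ref{thm:amalgam} in Section~\ref{sec:amalgam}. Section~\ref{sec:hyper} treats hypercellular graphs and contains the proofs of Theorems~\ref{thm:hyper}, \ref{thm:real}, and~\ref{thm:retract}. Section~\ref{sec:concl} lists what remains open.

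\section{Preliminaries}\label{sec:prel}

\subsection{Walls and gates}
Graphs are simple and connected, and may be infinite. The \emph{interval} $I(u,v)$ is the set of vertices on geodesics from $u$ to $v$. An edge $zx$ at $z$ \emph{points toward} $u$ if $d(x,u)<d(z,u)$. A graph $Z$ is \emph{antipodal} if each vertex $z$ has an \emph{antipode} $\oz$ with $Z=I(z,\oz)$.

The edges of a partial cube are partitioned into \emph{walls} (or $\Theta$-classes), one for each coordinate. Deleting a wall $H$ leaves two convex \emph{halfspaces} $H^+$ and $H^-$. A walk is a geodesic if and only if it uses each wall at most once. The interval $I(u,v)$ is the intersection of the halfspaces containing $u$ and $v$; it is finite and convex. A wall \emph{crosses} a subgraph if both its halfspaces meet the subgraph. Two walls $H,K$ \emph{cross} if all four \emph{quadrants} $H^\pm\cap K^\pm$ are nonempty.

A subgraph $Y$ is \emph{gated} if it is induced and each vertex $x$ has a \emph{gate} $x'\in Y$, meaning that $x'\in I(x,y)$ for all $y\in Y$. A graph is a \emph{gated amalgam} of two intersecting gated subgraphs if it is their union. Gated subgraphs are convex, gate maps do not increase distances, and finitely many pairwise intersecting gated subgraphs have a nonempty gated intersection (the \emph{Helly property}); see~\cite{DrSch} and~\cite[Section 2]{CKM}. We will use the following facts about gated subgraphs $Y,Y'$ of a partial cube.
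\begin{itemize}
\item[(G1)] A vertex and its gate in $Y$ lie on the same side of each wall crossing $Y$. Hence, if $H$ crosses $Y$ and $x$ is incident to an edge of $H$, then the gate of $x$ is incident to an edge of $H$ in $Y$.
\item[(G2)] If $Y\cap Y'\ne\emptyset$, then a wall crossing both $Y$ and $Y'$ crosses $Y\cap Y'$. Indeed, the gates in $Y$ of the vertices of $Y'$ lie in $Y\cap Y'$.
\item[(G3)] If $Y\cap Y'=\emptyset$, then some wall separates $Y$ from $Y'$. Indeed, two closest vertices of $Y$ and $Y'$ are gates of each other, so any wall separating them will do.
\end{itemize}

\begin{lemma}\label{lem:parallel}
Let $P$ be a gated cycle and $Y$ a gated subgraph of a partial cube. If two of the walls crossing $P$ cross $Y$, then all of them do.
\end{lemma}

\begin{proof}
The cycle $P$ meets the four quadrants of the two walls. By (G1), so does $Y$, and so does the set of gates in $P$ of the vertices of $Y$. Suppose that a wall $H$ crosses $P$ and that $Y\subseteq H^-$. Then all these gates lie on the geodesic $P\cap H^-$. But a geodesic meets at most three quadrants.
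\end{proof}

\subsection{Mediangle graphs}
A bipartite graph $G$ is \emph{mediangle}~\cite{Ge} if two distinct convex cycles share at most one edge and the following \emph{cycle condition} holds: if two edges $zx,zy$ point toward $u$, then they lie on a convex cycle whose vertex opposite to $z$ belongs to $I(x,u)\cap I(y,u)$. Convex subgraphs of $G$ are again mediangle. By the polygons of $G$ we mean those of $\bC(G)$.

We use the following results of Genevois~\cite[Lemma 3.3, Theorems 3.5 and 3.9]{Ge}. A bipartite mediangle graph is a partial cube and its polygons are gated. Its walls are the classes of the equivalence relation generated by being opposite in a polygon. Any two geodesics with the same ends are flip-equivalent.

It follows that \emph{taut walks are geodesics}. Indeed, let $\gamma e$ be the shortest initial part of a walk which is not a geodesic. Then $\gamma$ is flip-equivalent to a geodesic ending with the reverse of $e$, and this creates a backtrack. In particular, every closed walk can be contracted by flips and deletions of backtracks, so $\bC(G)$ is simply connected.

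\begin{lemma}\label{lem:criterion}
Let $\bX$ be a polygonal complex whose 1-skeleton $G$ is bipartite. Suppose that, for every vertex $u$,
\begin{itemize}
\item[(M1)] the function $d(u,\cdot)$ has only one local minimum on each polygon;
\item[(M2)] any two edges at a common vertex that point toward $u$ span a polygon.
\end{itemize}
Then $G$ is mediangle and $\bX=\bC(G)$.
\end{lemma}

\begin{proof}
By (M1), $d(u,\cdot)$ increases along both halves of a polygon from its minimum to the opposite vertex. Hence polygons are isometric and gated, and so convex. With (M2) this gives the cycle condition. If $z,u$ are opposite vertices of a convex cycle $C$, then the two edges of $C$ at $z$ span a polygon contained in $I(z,u)=C$. So $C$ is a polygon. Finally, two distinct polygons have a convex, hence connected, intersection, which contains no path of length 2.
\end{proof}

In the rest of this section $G$ is a bipartite mediangle graph. We recall Newman's lemma~\cite{Ne}. Suppose that a connected directed graph has no infinite directed walk, and that any two arcs leaving a vertex extend to directed paths with a common end. Then there is a unique sink, and it can be reached from every vertex. The next lemma is a form of the local criteria for gatedness in~\cite{CKM,Ge}.

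\begin{lemma}\label{lem:gated}
A connected subgraph $Y$ of $G$, not assumed to be induced, is gated if and only if it contains every polygon that has two consecutive edges in $Y$.
\end{lemma}

\begin{proof}
Suppose that the condition holds. Given a vertex $u$, direct the edges of $Y$ toward $u$. By the cycle condition, Newman's lemma applies. If $u\in Y$, then the sink is $u$; hence $Y$ is isometric, and so induced. In general, the sink is a gate of $u$. Conversely, let $Y$ be gated and contain the two edges at $z$ of a polygon $P$, and let $\oz$ be opposite to $z$. The gate of $\oz$ in $Y$ lies in $I(\oz,z)=P$ and equals $\oz$ by (G1). Thus $P\subseteq Y$.
\end{proof}

\begin{lemma}\label{lem:interval}
Let $T$ be a finite set of vertices containing $z$ such that $I(z,t)\subseteq T$ for all $t\in T$. Suppose that whenever $w\in T$ has two neighbors in $T$ farther from $z$ than $w$, the two edges span a polygon contained in $T$. Then $T=I(z,t)$ for some $t$.
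\end{lemma}

\begin{proof}
Direct the edges inside $T$ away from $z$. In the situation of the hypothesis, $w$ is the gate of $z$ in the polygon, so Newman's lemma applies. Take for $t$ the sink.
\end{proof}

\begin{lemma}\label{lem:half}
Let $z\in H^-$ be incident to an edge of the wall $H$. For every vertex $u$, the set $I(z,u)\cap H^-$ is an interval $I(z,t)$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:interval} to this convex set $T$. Two edges leading from $w\in T$ to vertices of $T$ farther from $z$ point toward $u$. So they span a polygon $P\subseteq I(z,u)$, in which $w$ is the gate of $z$. Neither edge belongs to $H$, so $H$ does not cross $P$ by (G1). Thus $P\subseteq T$.
\end{proof}

\subsection{Cells}

\begin{lemma}\label{lem:span}
Let $A$ be a set of $k$ edges at $z$, all pointing toward some vertex $u$. Then $G$ has a convex $k$-regular antipodal subgraph whose edges at $z$ are those of $A$.
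\end{lemma}

\begin{proof}
Call a vertex an \emph{upper bound} of $(z,A)$ if all edges of $A$ point toward it. Let $t$ be an upper bound closest to $z$, and put $S=I(z,t)$. For an edge $e$ of $S$ at $z$, let $H_e$ be its wall, with $z\in H_e^-$. By Lemma~\ref{lem:half}, $S\cap H_e^-=I(z,t_e)$ for a vertex $t_e\neq t$. If $e\notin A$, then $t_e$ is an upper bound closer than $t$. Hence the edges of $S$ at $z$ are those of $A$.

Let $a=zy\in A$. A neighbor of $t_a$ in $I(t_a,t)$ lies in $H_a^+$, and all edges of $A\setminus\{a\}$ point toward it. It is thus an upper bound in $S$, and so it equals $t$. Consequently, the same walls separate $y$ from $t_a$ and $z$ from $t$, whence $S=I(y,t_a)$.

For $b\in A\setminus\{a\}$, the edges $a,b$ span a polygon contained in $S$; let $b'$ be its edge at $y$ other than $a$. The set $A'$ formed by $a$ and these edges $b'$ has $k$ elements and lies in $S$. So $t_a$ is an upper bound of $(y,A')$, at distance $d(z,t)$ from $y$. The same construction applied to $(y,A')$ and $a$ returns $(z,A)$. Hence $(y,A')$ has no closer upper bound, since otherwise $(z,A)$ would have one. We can therefore repeat the argument at $y$, with the same $S$. As $S$ is connected, each of its vertices has degree $k$ and has an antipode.
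\end{proof}

\begin{lemma}\label{lem:cells}
Let $Z$ be a cell of $\bC(G)$, let $z\in Z$, and let $A$ be the set of edges of $Z$ at $z$.
\begin{itemize}
\item[(a)] The antipode $\oz$ is the only vertex of $Z$ toward which all edges of $A$ point.
\item[(b)] $Z$ is gated, and it is contained in every gated subgraph that contains $A$.
\item[(c)] Every subset of $A$ is the set of edges at $z$ of a unique cell, and this cell lies in $Z$. The graph $Z$ is regular, and all its gated subgraphs are cells.
\end{itemize}
\end{lemma}

\begin{proof}
Any two edges of $Z$ at a vertex point toward its antipode, so they span a polygon of $Z$. Thus $Z$ is gated by Lemma~\ref{lem:gated}.

(a) If $t\ne\oz$, then $\overline t\ne z$, and some edge of $A$ points toward $\overline t$. Its wall separates $t$ from $\overline t$, so this edge does not point toward $t$.

(b) If a gated subgraph $Y$ contains $A$, then the gate of $\oz$ in $Y$ lies in $I(\oz,z)=Z$. It equals $\oz$ by (G1) and (a). Hence $Z\subseteq Y$.

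(c) The first assertion and regularity follow from Lemma~\ref{lem:span} and (b). Let $Y\subseteq Z$ be gated, let $w\in Y$, and let $t$ be the gate of $\overline w$ in $Y$. Each $y\in Y$ satisfies $y\in I(w,\overline w)$ and $t\in I(y,\overline w)$, so $y\in I(w,t)$. Thus $Y=I(w,t)$, and $Y$ is antipodal.
\end{proof}

\section{Local and global structure of mediangle graphs}\label{sec:local}

\subsection{Convergent corners}
We prove Theorem~\ref{thm:med}, starting with the easier direction.

\begin{proposition}
If $G$ is a bipartite mediangle graph, then every convergent corner of $\bC(G)$ lies in a cell of rank $3$.
\end{proposition}

\begin{proof}
We keep the notation of the definition. The taut walks extending $p$ and $q$ are geodesics from $y$ to a vertex $u$, so $b$ and $c$ point toward $u$. If $a$ also points from $y$ toward $u$, we apply Lemma~\ref{lem:span} at $y$. Otherwise both walks remain geodesics when preceded by $zy$. Then the three edges of $P\cup Q$ at $z$ point toward $u$. By Lemma~\ref{lem:span} they lie in a cell of rank 3, which contains $P$ and $Q$, and hence the corner.
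\end{proof}

\begin{proposition}\label{prop:cover}
Let $\bX$ be a simply connected polygonal complex with 1-skeleton $G$ in which every convergent corner lies in a cell of rank $3$. Then $G$ is bipartite mediangle and $\bX=\bC(G)$.
\end{proposition}

\begin{proof}
Fix a vertex $u$. We construct graphs $B_0\subseteq B_1\subseteq\cdots$ with compatible homomorphisms $\pi:B_n\to G$. The vertices of $B_n$ have \emph{levels} $0,\ldots,n$, and level 0 is a single vertex mapped to $u$. Each edge joins consecutive levels, and each vertex of positive level has a neighbor on the level below. A path is \emph{descending} if the levels decrease along it. A polygon $P$ \emph{hangs from} $x$ if both halves of $P$ starting at $\pi(x)$ lift to descending paths from $x$ with a common last vertex. We maintain three properties.
\begin{itemize}
\item[(P1)] The map $\pi$ is injective on the neighbors of each vertex $x$. If $x$ has level less than $n$, it maps them onto the neighbors of $\pi(x)$.
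\item[(P2)] If two edges descend from $x$, then their images span a polygon hanging from $x$.
\item[(P3)] If one half of a polygon $P$ lifts to a descending path from $x$, then $P$ hangs from $x$.
\end{itemize}
These hold for $B_0$. Suppose that they hold for $B_n$. By (P1), a lift of a walk is determined by any one of its vertices.

\begin{claim}\label{cl:flips}
If a walk lifts to a descending path from $x$, then it is taut, and all flip-equivalent walks lift to descending paths from $x$ with the same last vertex. Any two descending paths from $x$ to level $0$ have flip-equivalent images.
\end{claim}

\begin{proof}
By (P3), a flip preserves the existence and the last vertex of a descending lift. By (P1), the image of a descending path has no backtrack. The last assertion follows by induction on the level of $x$. It is immediate if the two paths have the same first edge. Otherwise, continue the two halves of the polygon given by (P2) by one descending path to level 0. The resulting paths differ by a flip, and each shares its first edge with one of the given paths.
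\end{proof}

A pair $(x,e)$ is \emph{pending} if $x$ has level $n$ and $e$ is an edge at $\pi(x)$ that has no lift at $x$. For pending pairs, write $(x,e)\sim(x',e')$ if they are equal or if the following holds: $e=\pi(x)z$ and $e'=\pi(x')z$ are distinct edges spanning a polygon $P$ at $z$, and the two paths of $P-z$ from $\pi(x)$ and $\pi(x')$ to the vertex opposite to $z$ lift to descending paths from $x$ and $x'$ with a common last vertex.

\begin{claim}
The relation $\sim$ is an equivalence relation.
\end{claim}

\begin{proof}
Only transitivity needs a proof. Let $(x,e)\sim(y,a)\sim(x',e')$ be distinct pairs, and let $a=\pi(y)z$. Let $P$ and $Q$ be the polygons spanned by $a,e$ and by $a,e'$, and let $z_P$ and $z_Q$ be their vertices opposite to $z$. If $e=e'$, then $P=Q$, and $x=x'$ by uniqueness of lifts. So $e\neq e'$ and $P\ne Q$.

The paths $p$ and $q$ from $\pi(y)$ to $z_P$ and $z_Q$ in $P-z$ and $Q-z$ lift to descending paths from $y$. Their first edges $b,c$ are distinct because $P\neq Q$, and they span a polygon by (P2). Thus $a,b,c$ is a corner. Extending the two lifts down to level 0, we see from Claim~\ref{cl:flips} that this corner is convergent. So it lies in a cell $S$ of rank 3. This cell contains $P$ and $Q$, and its edges at $z$ are $a,e,e'$. In the rest of the proof of the claim, geodesics and intervals are taken in $S$, and $\oz$ is the antipode of $z$ in $S$.

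Say that a vertex $\tilde w$ with $\pi(\tilde w)\in S$ \emph{descends to} $t\in S$ if a geodesic from $\pi(\tilde w)$ to $t$ lifts to a descending path from $\tilde w$. All such geodesics are flip-equivalent. By Claim~\ref{cl:flips}, all of them then lift to descending paths with the same last vertex.

Let $T$ be the set of vertices of $I(\pi(y),\oz)$ to which $y$ descends. We check the hypotheses of Lemma~\ref{lem:interval} in $S$, with base vertex $\pi(y)$. The first is clear. Suppose that $w\in T$ has two neighbors in $T$ farther from $\pi(y)$. The two edges point toward $\oz$, so they span a polygon contained in $I(w,\oz)$. Both lift to edges descending from the lift of $w$. By (P2) the polygon hangs from this lift, and hence it lies in $T$.

Therefore $T=I(\pi(y),t)$ for some $t$. Since $z_P,z_Q\in T$ and $\pi(y)\in I(z,t)$, we have $z_P,z_Q\in I(z,t)$. So $a,e,e'$ all point from $z$ toward $t$, and $t=\oz$ by Lemma~\ref{lem:cells}(a), applied in the graph $S$. Thus $y$ descends to $\oz$; let $\omega$ be the last vertex of the lifts.

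One geodesic from $\pi(y)$ to $\oz$ begins with $p$. The lift of $p$ from $y$ ends at the same vertex as the lift from $x$ of the path of $P-z$ from $\pi(x)$ to $z_P$. Hence $x$ also descends to $\oz$, with last vertex $\omega$. The same holds for $x'$.

Now let $R$ be the polygon of $S$ spanned by $e,e'$, let $z_R$ be its vertex opposite to $z$, and let $\rho$ be a geodesic from $z_R$ to $\oz$. The two paths of $R-z$ from $\pi(x)$ and $\pi(x')$ to $z_R$, followed by $\rho$, are geodesics. So they lift to descending paths from $x$ and $x'$ to $\omega$. The two lifts of $\rho$ end at $\omega$, and therefore coincide. This proves $(x,e)\sim(x',e')$.
\end{proof}

To obtain $B_{n+1}$, add a vertex $\xi$ of level $n+1$ for each equivalence class. Join $\xi$ to $x$ for every pair $(x,e)$ of the class, and map $\xi$ to the common other end $z$ of these edges $e$. Properties (P1) and (P2) hold by the definition of $\sim$. No new edge descends from an old vertex, so (P3) has to be checked only at new vertices.

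\begin{claim}
Property {\rm (P3)} holds at every new vertex $\xi$.
\end{claim}

\begin{proof}
Let $\xi,x,\ldots,w$ be a descending lift of a half of a polygon $P$ of length $2m$, and let $e$ be the image of $\xi x$. Then $(x,e)$ is pending, and $w$ has level $n+1-m$. Lift the other half of $P$ in $B_n$, starting at $w$, as far as possible. By (P1), at least its first $m-1$ edges lift.

Suppose that one of the lifted edges descends, and consider the first such edge. If it starts at $w$, then a half of $P$ lifts to a descending path from $x$. By (P3), $P$ hangs from $x$ in $B_n$. If it starts at a later vertex, then two edges over $P$ descend from that vertex, and $P$ hangs from it by (P2). In both cases $B_n$ contains a cycle mapped isomorphically onto $P$, and this cycle passes through $x$ by uniqueness of lifts. This is impossible because $(x,e)$ is pending.

Hence the first $m-1$ edges ascend to a vertex $x'$ of level $n$. The last edge $e'$ has no lift at $x'$ in $B_n$, since such a lift would descend. Thus $(x',e')\sim(x,e)$, and $P$ hangs from $\xi$.
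\end{proof}

Let $B=\bigcup_n B_n$. By (P1), $\pi:B\to G$ is a covering of graphs. So each component of the preimage of a polygon $P$ is a cycle or a two-way infinite path. Such a component has a vertex from which both its edges descend. Otherwise it would be infinite and would ascend forever from a vertex of minimum level, contrary to (P3). By (P2), the component is therefore a copy of $P$ hanging from that vertex.

Filling all these cycles by disks gives a connected covering of $\bX$. Since $\bX$ is simply connected, $\pi$ is an isomorphism. The level of a vertex is then its distance to $u$. Hence $G$ is bipartite, and (M1) and (M2) hold for $u$. As $u$ was arbitrary, Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\subsection{No bounded radius suffices}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Define $\Gamma_n$ as follows. Take a path $t_1,\ldots,t_n$ and attach a neighbor $s_j$ to each $t_j$. For $1\le j\le n-2$, join $s_j$ to $s_{j+2}$ by a new path of length 2. At the left end, add a vertex $s_0$ adjacent to $t_1$ and $s_2$, and join $s_0$ to $s_1$ by a new path of length 4. At the right end, do the same symmetrically: add $s_{n+1}$ adjacent to $t_n$ and $s_{n-1}$, and join it to $s_n$ by a path of length 4. The graph $\Gamma_n$ is the 1-skeleton of a disk tiled by two \emph{end hexagons}, two squares, and $n-2$ further hexagons. Let $\Gamma_\infty$ be the one-way infinite version, which has only the left end.

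To see that $\Gamma_\infty$ is mediangle, we realize it by lines in $U=(-\frac1{10},\infty)^2$. Put $M_0=(0,0)$, and $M_{2i-1}=(i,0)$, $M_{2i}=(0,i)$ for $i\geq1$. Take the two axes, the line $L_0$ given by $x+y=0$, and for $j\ge1$ the line $L_j$ through $M_j$ and $M_{j+1}$. In the closed positive quadrant the lines $L_j$, $j\geq 1$, form a zigzag. All $L_j$ have slopes in $[-1,-\frac12]$, so in the rest of $U$ they stay within distance less than $\frac12$ of their intersections with the axes. Hence the points $M_j$ are the only crossing points in $U$. The regions in $U$ are of three kinds:
\begin{itemize}
\item the triangles $t_j=M_{j-1}M_jM_{j+1}$;
\item the outer regions $s_j$ along the segments $M_{j-1}M_{j+1}$ for $j\ge1$, and $s_0$ along $M_0M_1$;
\item wedges with two sides, which meet at some $M_j$.
\end{itemize}
Their adjacency graph is $\Gamma_\infty$. Take as polygons the cycles of regions around the points $M_j$. As $U$ is convex, the distance between two regions is the number of lines separating them. This gives bipartiteness and (M1).

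Suppose that two lines bound a region $z$ and separate it from a region $u$. Then $U$ meets all four of their quadrants, so the lines cross in $U$. Any two sides of a triangle or a wedge meet at a vertex of that region. The region $s_j$ is bounded by an axis and two further lines, each meeting the axis at a vertex of $s_j$. These two lines are $L_0,L_1$ for $j=0$; $L_0,L_2$ for $j=1$; $L_1,L_3$ for $j=2$; and $L_{j-2},L_{j+1}$ for $j\ge3$. None of these pairs crosses in $U$. Thus (M2) holds, and $\Gamma_\infty$ is mediangle by Lemma~\ref{lem:criterion}.

We may assume $r\ge6$. For large $n$, each ball of radius $r$ of $\Gamma_n$ avoids one of the two ends, so it is isomorphic to a ball of $\Gamma_\infty$. In particular, the tiles are convex cycles of $\Gamma_n$, and $\bC(\Gamma_n)$ is simply connected.

Suppose that $\Gamma_n$ is mediangle. Following opposite edges through the tiles, we see that the walls of $t_1s_0$ and $t_1s_1$ cross both end hexagons. By Lemma~\ref{lem:parallel}, the third wall of the left end hexagon also crosses the right one. But this wall contains the first and the last edge of the path of length 4 from $s_0$ to $s_1$. So one of its halfspaces consists of the three inner vertices of that path, a contradiction.
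\end{proof}

\section{Gated amalgamation in flag complexes}\label{sec:amalgam}

By Lemma~\ref{lem:cells}(c), every corner of a flag polygonal complex lies in a cell of rank 3. By Theorem~\ref{thm:med}, the simply connected flag complexes are thus the flag complexes of the form $\bC(G)$ with $G$ bipartite mediangle. We call such a graph $G$ \emph{flag}. By Lemma~\ref{lem:cells}, gated subgraphs of flag graphs are flag. The \emph{carrier} $N(H)$ of a wall $H$ is the union of the cells crossed by $H$. The next lemma was proved for hypercellular graphs in~\cite{CKM}.

\begin{lemma}\label{lem:carrier}
Let $H$ be a wall of a flag graph $G$. Then $N(H)$, $H^+\cup N(H)$, and $H^-\cup N(H)$ are gated. A wall $K\ne H$ crosses $N(H)$ if and only if it crosses $H$.
\end{lemma}

\begin{proof}
Any two edges of $H$ are linked by a chain of polygons crossed by $H$, so $N(H)$ is connected. Let $e,f$ be edges of $N(H)$ at $w$ spanning a polygon $P$. They lie in cells $Z\ni e$ and $Z'\ni f$ crossed by $H$. The intersection $Z\cap Z'$ is a cell, and it is crossed by $H$ by (G2). Its edges at $w$, together with $e$ and $f$, pairwise span polygons. So they lie in a cell, which contains $Z\cap Z'$ and $P$ by Lemma~\ref{lem:cells}(b). Hence $P\subseteq N(H)$, and $N(H)$ is gated by Lemma~\ref{lem:gated}. The same lemma applies to $H^\pm\cup N(H)$, because each polygon lies in $N(H)$, in $H^+$, or in $H^-$.

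If $K$ crosses $N(H)$, then some cell crossed by $H$ contains an edge of $K$. The ends of this edge and their antipodes lie in the four quadrants. Conversely, if $K$ crosses $H$, then both halfspaces of $K$, being connected, contain edges of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
Cells are flag. Let $G$ be a gated amalgam of flag graphs $G_1,G_2$, and put $\bX=\bC(G_1)\cup\bC(G_2)$. By Lemma~\ref{lem:gated}, a polygon of $G_2$ with two consecutive edges in $G_1$ lies in $G_1\cap G_2$, and symmetrically. So $\bX$ is a polygonal complex. It is simply connected by van Kampen's theorem. Edges that pairwise span polygons of $\bX$ lie all in $G_1$ or all in $G_2$, and so do the polygons they span. Hence $\bX$ is flag.

Conversely, let $G$ be a finite flag graph which is not a cell. It suffices to write $G$ as a gated amalgam of two proper subgraphs. We distinguish the same two cases as in~\cite{BaCh,CKM}.

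\medskip\noindent
{\bf Case 1.} There are two disjoint maximal cells.

\medskip
By (G3), some wall $H$ separates them. Let $Z$ be either of the two cells. Suppose that $Z\subseteq N(H)$, and fix $w\in Z$. Each edge $e$ of $Z$ at $w$ lies in a cell $Z_e$ crossed by $H$. By (G2), the cell $Z_0=\bigcap_e Z_e$ is crossed by $H$. The edges at $w$ of $Z$ and $Z_0$ pairwise span polygons, so some cell contains $Z\cup Z_0$. This contradicts the maximality of $Z$. Hence $H^+\cup N(H)$ and $H^-\cup N(H)$ are proper subgraphs, and $G$ is their gated amalgam.

\medskip\noindent
{\bf Case 2.} The maximal cells pairwise intersect.

\medskip
By the Helly property they share a vertex $v$. For a set $A$ of edges at $v$, let $G_A$ be the union of the cells containing $v$ whose edges at $v$ belong to $A$. We check with Lemma~\ref{lem:gated} that $G_A$ is gated. Let $Z,Z'$ be two such cells, and let $e\in Z$ and $f\in Z'$ be edges at a vertex $w$ spanning a polygon $P$. If $e\in Z'$ or $f\in Z$, then $P$ lies in $Z'$ or in $Z$. Otherwise, let $k$ be the rank of $Z_0=Z\cap Z'$. There is a cell $W$ of rank $k+2$ whose edges at $w$ are $e$, $f$, and those of $Z_0$. It contains $P$ and $Z_0$, and hence $v$. The cells $W\cap Z$ and $W\cap Z'$ properly contain $Z_0$, so each has an edge at $v$ outside $Z_0$, and these two edges are distinct. Together with the $k$ edges of $Z_0$ at $v$, they are all the edges of $W$ at $v$. Thus $P\subseteq W\subseteq G_A$.

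Since $G$ is not a cell, there are two edges $s,t$ at $v$ that span no polygon. Let $A$ consist of all edges at $v$ except $s$. Let $A'$ consist of $s$ and the edges at $v$ spanning a polygon with $s$. Every maximal cell lies in $G_A$ or in $G_{A'}$, while $s\notin G_A$ and $t\notin G_{A'}$. This is the required amalgam.
\end{proof}

\section{Hypercellular graphs and their complexes}\label{sec:hyper}

\subsection{The local-to-global characterization}\label{subsec:char}
We prove all of Theorem~\ref{thm:hyper} except the CAT(0) property.

(i)$\Rightarrow$(ii). The complex $\bX(G)$ is simply connected, and it satisfies the 3C-condition by (H3).

(ii)$\Rightarrow$(iii). Let $\bX$ be a complex as in (ii). Its 2-skeleton is a simply connected polygonal complex. By the 3C-condition with $k=0$, each corner lies in a hyperprism. Hyperprisms are simple polytopes, so the corner lies in a three-dimensional face, which is a prism.

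(iii)$\Rightarrow$(i). Prisms are cells of rank 3. By Theorem~\ref{thm:med}, $G$ is bipartite mediangle, hence a partial cube, and the complex is $\bC(G)$. We verify (H2). A convex hyperprism is a cell of $\bC(G)$, so it is gated by Lemma~\ref{lem:cells}(b). Three convex cycles as in (H2) form a corner, so they are the three faces at a vertex of a prism. This prism is gated, and the union of the three faces contains two of its antipodal vertices. So the prism is their convex hull.

It remains to identify the complex $\bX$ in (ii). We assert that any finite set $A$ of edges at a vertex $v$ which pairwise span polygons is the set of edges at $v$ of a hyperprism of $\bX$. This is clear for $|A|\le2$. If $|A|=k+3$, choose three different subsets of size $k+2$. By induction they span hyperprisms of $\bX$. These meet pairwise in three different faces of dimension $k+1$, and all together in dimension $k$. The 3C-condition gives a hyperprism containing $A$, and one of its faces is as required.

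Thus the vertex links of $\bX$ are flag simplicial complexes, and $G$ is a flag graph. By Lemma~\ref{lem:cells}(b), the cells of $\bC(G)$ are exactly the 1-skeleta of the hyperprisms of $\bX$. In particular, $\bX=\bX(G)$. \qed

\subsection{Parents of a wall}
Both the CAT(0) property and realizability come from a recursive description of the walls. It is inspired by the dominance order on the roots of a Coxeter group~\cite{BrHo} and by bipodality~\cite{DyHo,KT}.

Let $G$ be hypercellular and fix a vertex $v$. For each wall $H$, let $H^-$ be the halfspace containing $v$. The \emph{bottom} of a polygon $P$ is the gate of $v$ in $P$. The walls of the two edges of $P$ at its bottom are its \emph{bottom walls}. The other walls crossing $P$ are \emph{inner} in $P$.

Let $n_H$ be the gate of $v$ in $N(H)$, and let $D(H)$ be the finite set of walls separating $v$ from $n_H$. Call $H$ \emph{primitive} if $n_H$ is incident to an edge of $H$. Suppose that $H$ is not primitive. Take a hyperprism containing $n_H$ and crossed by $H$, and consider the copy through $n_H$ of the factor crossed by $H$. It is not an edge, so it is a polygon $P_H$. Its bottom is $n_H$, and $H$ is inner in it. The bottom walls of $P_H$ are the \emph{parents} of $H$. Part (a) of the next lemma shows that they do not depend on the choice of $P_H$.

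\begin{lemma}\label{lem:parents}
Let $H$ be a wall.
\begin{itemize}
\item[(a)] If $H$ is inner in a polygon $Q$, then $H$ is not primitive, and the gate map $P_H\to Q$ is an isomorphism preserving the walls and the bottom.
\item[(b)] A wall $K$ belongs to $D(H)$ if and only if $H^+\subsetneq K^+$.
\item[(c)] If $H$ has parents $J,J'$, then $D(H)=D(J)\cup D(J')$. If $J$ is not primitive, then $D(J)\ne D(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $Q\subseteq N(H)$, the bottom of $Q$ is the gate of $n_H$ in $Q$. By (G1), $H$ is not primitive. Suppose that $H$ is the only wall crossing both $P_H$ and $Q$. Then all vertices of $P_H\cap H^-$ have the same gate in $Q$. One of these vertices is incident to an edge of $H$. By (G1), so is the bottom of $Q$, within $Q$, a contradiction. Hence, by Lemma~\ref{lem:parallel}, the same walls cross $P_H$ and $Q$. The assertion follows from (G1).

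(b) By (G1), $K\in D(H)$ if and only if $N(H)\subseteq K^+$. By Lemma~\ref{lem:carrier}, this means that $K$ is different from $H$, does not cross $H$, and has both quadrants $K^+\cap H^\pm$ nonempty. Since $v\in K^-\cap H^-$, this is equivalent to $H^+\subsetneq K^+$.

(c) The vertex $n_H$ lies in $N(J)\cap N(J')$, so $D(J)\cup D(J')\subseteq D(H)$. Suppose that $K\in D(H)$ belongs to neither $D(J)$ nor $D(J')$. Then $K$ separates $n_H$ from $n_J$ and from $n_{J'}$, so it crosses $N(J)$ and $N(J')$. Also $K\ne J,J'$, because $P_H\subseteq K^+$. By Lemma~\ref{lem:carrier}, both $J$ and $J'$ cross $N(K)$. By Lemma~\ref{lem:parallel}, so does $H$. Then $H$ crosses $K$, contrary to (b).

Finally, $n_H$ is incident to an edge of $J$. If $J$ is not primitive, then $n_J\neq n_H$, and so $D(J)\neq D(H)$.
\end{proof}

Define the \emph{height} $\hgt(H)$ as $2|D(H)|$ if $H$ is primitive and as $2|D(H)|+1$ otherwise. By (c), the parents of $H$ have smaller height than $H$. By (b), each $K\in D(H)$ satisfies $D(K)\subsetneq D(H)$, so it has smaller height too.

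\begin{lemma}\label{lem:hull}
Every finite set $S$ of vertices of a hypercellular graph lies in a finite gated subgraph.
\end{lemma}

\begin{proof}
Let $\mathcal W_0$ be the smallest set of walls that contains the walls separating $v$ from a vertex of $S$ and is closed under taking parents. It is finite, because heights decrease. Let $\mathcal W$ be the smallest set that contains $\mathcal W_0$ and contains each wall whose two parents it contains. Then $\mathcal W$ is still closed under taking parents.

By Lemma~\ref{lem:parents}(c), $D(H)\subseteq\bigcup_{K\in\mathcal W_0}D(K)$ for all $H\in\mathcal W$. So the heights in $\mathcal W$ are bounded. By Lemma~\ref{lem:parallel}, all walls with two given parents cross one and the same polygon, so there are finitely many of them. By induction on the height, $\mathcal W$ is finite.

Let $Y$ be the component of $v$ in the subgraph formed by the edges of the walls in $\mathcal W$. It is finite and contains $S$. Suppose that two walls crossing a polygon $P$ belong to $\mathcal W$. Either they are the bottom walls of $P$, or one of them is inner and has the bottom walls as parents. In both cases the bottom walls lie in $\mathcal W$, and hence so do all walls of $P$. By Lemma~\ref{lem:gated}, $Y$ is gated.
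\end{proof}

\subsection{The CAT(0) property}
We give $\bX(G)$ its intrinsic metric, the infimum of the lengths of piecewise linear paths. As in~\cite{BrHa}, a CAT(0) space is geodesic but is not required to be complete.

We use two standard results. By Moussong's lemma (\cite{Mo}, see also~\cite[Appendix I]{Da}), a finite piecewise spherical flag simplicial complex with all edges of length at least $\pi/2$ is CAT(1). A finite simply connected piecewise Euclidean complex with CAT(1) vertex links is CAT(0)~\cite[Theorem II.5.4]{BrHa}. All angles of our polygons are at least $\pi/2$. Hence every finite simply connected hyperprism complex with flag links is CAT(0). By Subsection~\ref{subsec:char}, this applies to $\bX(Y)$ for each finite gated subgraph $Y$ of $G$.

Let $Y\subseteq Y'$ be finite gated subgraphs. By Lemma~\ref{lem:cells}(b), the links of $\bX(Y)$ are full subcomplexes of the links of $\bX(Y')$. So the complex obtained by gluing two copies of $\bX(Y')$ along $\bX(Y)$ has flag links. It is also simply connected, and hence CAT(0). Its subcomplex $\bX(Y)$ is the fixed set of the isometry exchanging the two copies, so it is convex. Consequently, the inclusion $\bX(Y)\subseteq\bX(Y')$ is isometric.

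By Lemma~\ref{lem:hull}, the complexes $\bX(Y)$ form a directed family, and each piecewise linear path of $\bX(G)$ lies in one of them. So each $\bX(Y)$ is isometrically embedded in $\bX(G)$, and any finite set of points lies in some $\bX(Y)$. Thus $\bX(G)$ is a geodesic metric space. Any two geodesic sides of a triangle can be compared inside some $\bX(Y)$ containing the three vertices and the two chosen points, so the CAT(0) inequality holds. This completes the proof of Theorem~\ref{thm:hyper}. \qed

\subsection{Realizability}
The construction below imitates the Tits cone of a Coxeter group.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $G$ be a finite hypercellular graph. Consider the real functions $\alpha$ on the halfspaces of $G$ that take opposite values on complementary halfspaces. Call $\alpha$ \emph{affine} if the following holds for each polygon $P$, drawn as a regular Euclidean polygon: there is a linear form $\ell$ such that $\alpha(h)=\ell(y-x)$ whenever $xy$ is an edge of $P$ with $y\in h$ and $x\notin h$. The affine functions form a vector space $\mathcal A$. Define the open polyhedral cone
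$$\Omega=\{\alpha\in\mathcal A:\ \alpha(h)+\alpha(k)>0\ \text{ for all disjoint halfspaces $h,k$ of different walls}\}.$$
Each wall $H$ gives the hyperplane $\alpha(H^+)=0$. Say that $\alpha$ \emph{represents} a vertex $v$ if it is positive exactly on the halfspaces not containing $v$.

We first rewrite affineness in terms of a base vertex $v$. Let $P$ have length $2m$, and let $H_1,\ldots,H_m$ be the walls met along one half of $P$, starting at its bottom. Then $H_1$ and $H_m$ are the bottom walls. With $\theta=\pi/m$, the condition on $P$ says that
\begin{equation}\label{eq:affine}
\alpha(H_j^+)=\frac{\sin((m-j)\theta)}{\sin\theta}\,\alpha(H_1^+)+\frac{\sin((j-1)\theta)}{\sin\theta}\,\alpha(H_m^+)\qquad(1<j<m).
\end{equation}
Both coefficients are at least 1, and the other half of $P$ gives the same equations. By Lemma~\ref{lem:parents}(a), the system~\eqref{eq:affine} for all polygons consists of exactly one equation for each non-primitive wall, expressing its value through those of its parents.

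\begin{claim}\label{cl:exists}
Every vertex $v$ is represented by some $\alpha\in\Omega$.
\end{claim}

\begin{proof}
Take $v$ as the base vertex and define $\alpha(H^+)$ by induction on the height. If $H$ is primitive, put $\alpha(H^+)=1+\sum_{K\in D(H)}\alpha(K^+)$. Otherwise use~\eqref{eq:affine}. Then $\alpha$ is affine and represents $v$.

We have $\alpha(H^+)>\alpha(K^+)$ for all $K\in D(H)$. This is clear if $H$ is primitive. If it is not, then $K\in D(J)$ for a parent $J$ of $H$ by Lemma~\ref{lem:parents}(c). By induction, $\alpha(H^+)\ge\alpha(J^+)>\alpha(K^+)$.

Now let $h,k$ be disjoint halfspaces of different walls. If neither contains $v$, then both values are positive. Otherwise, say $h=H^+$ and $k=K^-$. Then $K\in D(H)$ by Lemma~\ref{lem:parents}(b), and $\alpha(h)+\alpha(k)=\alpha(H^+)-\alpha(K^+)>0$.
\end{proof}

\begin{claim}\label{cl:only}
Every $\alpha\in\Omega$ that vanishes on no halfspace represents a vertex.
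\end{claim}

\begin{proof}
The function $F(x)=\frac12\sum_{h\ni x}\alpha(h)$ changes by $\alpha(h)$ along each edge entering $h$. Take as base vertex $v$ a minimum of $F$. We prove $\alpha(H^+)>0$ by induction on the height. For non-primitive $H$, this follows from~\eqref{eq:affine}. Let $H$ be primitive. If $n_H=v$, it follows from the choice of $v$. Otherwise pick $K\in D(H)$. The halfspaces $H^+$ and $K^-$ are disjoint, so $\alpha(H^+)>\alpha(K^+)>0$.
\end{proof}

By Claims~\ref{cl:exists} and~\ref{cl:only}, the regions of the arrangement inside $\Omega$ correspond bijectively to the vertices of $G$. Under this bijection, a hyperplane separates two regions exactly when its wall separates the two vertices. In particular, different walls give different hyperplanes, and $G$ is the graph of regions. Finally, add to the arrangement the hyperplanes $\alpha(h)+\alpha(k)=0$ that occur in the definition of $\Omega$. They do not meet $\Omega$. So $G$ is an intersection of halfspaces in the tope graph of the enlarged arrangement, and hence a convex subgraph of it.
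\end{proof}

\subsection{Retracts}
A subgraph $G$ of a graph $\Gamma$ is a \emph{weak retract} if it is the image of an idempotent map $r:\Gamma\to\Gamma$ that does not increase distances. It is then an isometric subgraph. A bipartite graph is \emph{cellular} if all its isometric cycles are gated.

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
The graph $G_d$ is hypercellular by Theorem~\ref{thm:hyper}(iii). Let $C=(v_0,\ldots,v_5)$ be its 6-cycle, where $v_0$ lies in the cube. Let $r$ be a weak retraction of a Cartesian product onto $G_d$. Each edge of the product belongs to one factor, and opposite edges of a 4-cycle belong to the same factor.

Suppose that $v_{i-1}v_i$ and $v_iv_{i+1}$ belong to different factors, and let $x$ be the fourth vertex of the square they span in the product. Then
$$d(x,v_{i+3})=d(v_{i-1},v_{i+3})+d(v_{i+1},v_{i+3})-d(v_i,v_{i+3})=1.$$
So $r(x)$ is within distance 1 of $v_{i-1}$, $v_{i+1}$, and $v_{i+3}$. No vertex of $G_d$ has this property. Hence all edges of $C$ belong to one factor.

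Suppose that an edge $v_0w$ of the cube belongs to another factor. Then the product contains a copy $(v_0',\ldots,v_5')$ of $C$ with $v_0'=w$ and with $v_i'$ adjacent to $v_i$ for all $i$. The vertex $r(v_1')$ is within distance 1 of $w$ and $v_1$, so $r(v_1')=v_0$. Then $r(v_2')$ is within distance 1 of $v_0$ and $v_2$, so $r(v_2')=v_1$. Symmetrically, $r(v_4')=v_5$. Now $r(v_3')$ is within distance 1 of $v_1$, $v_3$, and $v_5$, which is impossible. (This obstruction for a 6-cycle with a pendant edge was noted in~\cite{CKM}.)

So all edges at $v_0$ belong to the factor of $C$. Every edge of the cube is parallel to one of them, so all edges of $G_d$ belong to that factor. Hence $G_d$ embeds isometrically into it. For $d=3$, the factor contains an isometric 3-cube, and thus an isometric 6-cycle which is not convex. It is therefore not cellular.
\end{proof}

\section{Conclusions and open questions}\label{sec:concl}

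Theorems~\ref{thm:hyper}, \ref{thm:real}, and~\ref{thm:retract} settle Conjecture 1, Problem 2, and Conjecture 2 of~\cite{CKM}. The remaining conjecture of that paper, on Pasch graphs, was proved by Knauer and Marc~\cite{KM1}. We have not addressed its Problem 1, on apex algebras.

All our arguments are restricted to bipartite graphs, whereas general mediangle graphs may contain triangles.

\begin{problem}
Extend Theorems~\ref{thm:med} and~\ref{thm:amalgam} to all mediangle graphs.
\end{problem}

Theorem~\ref{thm:real} does not extend to all flag graphs, since some simplicial oriented matroids are not realizable (see~\cite{CGK}). It is natural to ask whether this is the only obstruction.

\begin{problem}
Is every finite flag graph with realizable cells the tope graph of a realizable COM?
\end{problem}

Finally, Theorem~\ref{thm:retract} leaves the following question.

\begin{problem}
Which hypercellular graphs are weak retracts of Cartesian products of bipartite cellular graphs?
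\end{problem}

\end{document}
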